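# A short proof of the equal-bid characterization of optimal commitments in auctions

Claude

*Autonomous unpublished manuscript*

## Abstract

Wang and Tang showed that, in a two-bidder rank-and-bid based auction with continuous type distributions, finding an optimal commitment reduces to optimizing over monotone *equal-bid functions*. We give a proof of about one page. It computes one area in two ways and differentiates no strategy.

We then obtain their closed forms for first price and all-pay auctions from a single change of variables. This argument proves more: a threshold commitment is optimal, for every leader distribution, whenever the follower's value stochastically dominates the uniform distribution between zero and her highest value.

## 1 Introduction

In a first price auction with asymmetric bidders, equilibrium bids can rarely be written down. Matters improve when one bidder, the leader, can bind himself to a bidding rule that the other, the follower, observes. Wang and Tang [10] found that the leader's problem is then governed by one monotone function $g$, which gives the follower type at which each leader type stops winning. This function determines the leader's bids and utility, and every such function can be implemented. We give a short proof of their theorem.

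### 1.1 Commitment and related work

The theorem, the equal-bid function and the plan of sorting and then smoothing are due to Wang and Tang. Their proof takes sixteen lemmas and theorems [10, Sections 4 and 5]. A conference paper with Zhang followed [9]. We have not had access to its text, so our comparisons refer to [10]. We know of no other proof. The class of auctions comes from Chawla and Hartline [3].

Xu and Ligett [11] solve the first price commitment problem under complete information and also treat a two-bidder Bayesian case. Rubinstein and Zhao [8] use their characterization to study play against learning algorithms. For the simultaneous all-pay auction, matching the types that bid alike goes back to Amann and Leininger [1]. Ding [4] recently solved that game using quantiles and convex analysis.

Our tools are classical: quantiles [2], the envelope formula [6, 7], the rearrangement inequality [5], and the area picture behind Young's inequality [12]. We prove the instances we need.

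### 1.2 Our contributions

Our main contribution is the proof of Theorem 2.5, given in full in Sections 4 and 5. It needs no analysis of equal-utility curves, no comparison of best-response sets and no differential equation. The reduction holds without densities or differentiable payments, and for every choice of best responses.

Section 6 recovers the optimality conditions and closed forms of [10]. The closed forms follow from Theorem 6.3, which appears to be new and uses no Lagrange multipliers. For a first price auction against a follower uniform on $[b_1,b_2]$, Wang and Tang show that the optimal $g$ takes at most three values, under a condition on the leader's density. We show that it takes two, with no such condition. We also correct their overbidding example.

## 2 The settings

The leader $A$ (he) has value $x\sim F_1$, and the follower $B$ (she) has an independent value $y\sim F_2$. Both distribution functions are continuous, with supports $[a_1,a_2]$ and $[b_1,b_2]$ in $[0,\infty)$.

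We index the leader by his quantile $q=F_1(x)$, which is uniform on $[0,1]$. His value $v(q)=F_1^{-1}(q)$ is continuous and strictly increasing. We define the follower's behavior for all $y\in[0,b_2]$. Unless qualified, "increasing" and "decreasing" are meant weakly.

**Definition 2.1.** In a *rank-and-bid based auction* the higher bid wins. A bid $t\ge0$ pays $p^p(t)$ if it loses and $p^p(t)+p^w(t)$ if it wins.

The first price auction has $p^p=0$ and $p^w(t)=t$. The all-pay auction has $p^p(t)=t$ and $p^w=0$.

**Assumption 2.2.** The functions $p^p$ and $p^w$ are continuous and vanish at $0$. The loser's payment $p^p$ is increasing. The winner's payment $p^p+p^w$ is strictly increasing and equals $b_2$ at some bid $T$.

This is no more than [10] uses: Lemma 4.7 there takes both payments to be increasing and needs their sum to be unbounded.

A bid $t$ that wins with probability $w$ has expected cost
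$$c(w,t)=w\,p^w(t)+p^p(t)=w\,c(1,t)+(1-w)\,p^p(t)\ \ge\ w\,c(1,t).\tag{1}$$
The cost increases with $t$, strictly if $w>0$. Hence, for $0<q\le1$ and $0\le m\le qb_2$, the equation $c(q,t)=m$ has exactly one solution $t$, and it lies in $[0,T]$.

A strategy $s$ assigns a bid, possibly random, to each leader type. Let $H(t)$ be the overall probability that he bids at most $t$. Ties go to the follower; Appendix B removes this convention. Her utility is then
$$u_B(y)=\sup_{t\ge0}\,\big[yH(t)-c(H(t),t)\big].$$
She plays any measurable selection $\beta(y)$ of best responses and wins with probability $P(y)=H(\beta(y))$. The leader's resulting expected utility is $u_A(s)$.

**Definition 2.3.** Fix a strategy $s$ and let $0<q\le 1$. The *equal-bid function* of $s$ sends $q$ to the smallest maximizer of $qy-u_B(y)$ over $y\in[0,b_2]$. The *smoothing* $s^*$ of $s$ is given by
$$c(q,s^*(q))=\max_{y\in[0,b_2]}\,[qy-u_B(y)].\tag{2}$$

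These are the objects of [10, Definitions 4.6, 4.9 and 5.4]. There the equal-utility curve of type $y$ is the solution $t$ of $c(q,t)=qy-u_B(y)$. The strategy $s^*$ is the upper envelope of these curves, and the equal-bid function picks the lowest type whose curve touches it.

**Definition 2.4.** Let $\mathcal G$ be the set of increasing, left-continuous functions $g:(0,1]\to[0,b_2]$. For $g\in\mathcal G$ put $G(q)=\int_0^q g$, and define a strategy $s_g$ and a number $J(g)$ by
$$c(q,s_g(q))=G(q),\tag{3}$$
$$J(g)=\int_0^1\Big[v(q)F_2(g(q))-c\big(F_2(g(q)),s_g(q)\big)\Big]\,dq.$$

The null type $q=0$ bids $0$ and is ignored from now on.

**Theorem 2.5** (Wang and Tang).

1. *For every strategy $s$, the equal-bid function $g$ of $s$ belongs to $\mathcal G$. Moreover $s^*=s_g$ and $u_A(s)\le J(g)$.*
2. *For every $g\in\mathcal G$, the strategy $s_g$ is continuous and increasing, and its equal-bid function is $g$. Under $s_g$, type $q$ wins with probability $F_2(g(q))$, so $u_A(s_g)=J(g)$.*
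3. *If $p^p$ and $p^w$ are continuously differentiable and $(p^p+p^w)'>0$, then $s_g$ has one-sided derivatives. So does $x\mapsto s_g(F_1(x))$, at each $x>a_1$ where $F_1$ has them.*

*Consequently smoothing never hurts the leader, and $g\mapsto s_g$ is a bijection from $\mathcal G$ onto the smoothed strategies. The strategy $s_g$ is an optimal commitment exactly when $g$ maximizes $J$.*

This collects Theorems 4.15, 5.7 and 5.9 and Lemmas 5.5 and 5.6 of [10]. The positive derivative in part 3 is also required there, through Lemma 4.7.

## 3 Approach sketch

### 3.1 The difficulty

When the leader lowers his bids, the follower responds, and his chance of winning may change. The proof in [10] controls this by comparing her best responses before and after smoothing, case by case. It then differentiates the envelope $s^*$ and integrates again to reach (3).

### 3.2 Key step: one area computed in two ways

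Once the leader's bids are sorted, type $r$ beats type $y$ exactly when $P(y)<r$. Consider the part of his winning region with $r\le q$:
$$R_q=\{(r,y):\ 0\le y\le b_2,\ \ P(y)<r\le q\}.$$
Sliced at fixed $y$, its area is $\max_y[qy-u_B(y)]$. Sliced at fixed $r$, its area is $G(q)$. So (2) and (3) are the same equation.

### 3.3 A bound, then a strategy that meets it

Section 4 uses this identity to bound $u_A(s)$ by $J(g)$, looking only at the follower's response to $s$. Section 5 solves her problem against $s_g$ directly and finds that the bound is attained. The two responses never need to be compared.

## 4 Sort and smooth the leader's strategy

Fix any strategy $s$. We begin with two standard facts.

**Lemma 4.1.** *Every type $y$ has a best response, and*
$$u_B(y)\ge yq-c(q,t)\qquad\text{whenever }0\le q\le H(t).\tag{4}$$
*The function $P$ is increasing, and $u_B(y)=\int_0^yP$.*

**Proof.** The set $\{(q,t):t\ge 0,\ 0\le q\le H(t)\}$ is closed, since $H$ is increasing and right-continuous. The continuous function $yq-c(q,t)$ vanishes at $(0,0)$ and is nonpositive for $t\ge T$, so it attains a maximum on this set.

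The function is affine in $q$ and nonpositive at $q=0$, so a positive maximum has $q=H(t)$. A zero maximum is attained at $(H(0),0)$. In both cases an actual bid achieves the maximum. This gives a best response and (4).

For $y<z$, each of the two types can copy the other's bid, so
$$(z-y)P(y)\le u_B(z)-u_B(y)\le(z-y)P(z).\tag{5}$$
Thus $P$ is increasing. Summing (5) over finer and finer partitions of $[0,y]$, and using $u_B(0)=0$, gives the integral formula. ∎

### 4.1 Sort

The *sorted strategy* is $\breve s(q)=\inf\{t\ge0:H(t)\ge q\}$. It is increasing and finite for $q<1$. By right-continuity of $H$,
$$\breve s(q)\le t\iff q\le H(t).\tag{6}$$
Hence $\breve s$ also has bid distribution $H$, and $\beta$ is still a best response to it.

**Lemma 4.2.** $u_A(s)\le u_A(\breve s)$.

**Proof.** Let $W$ be the leader's winning probability given his bid. It is an increasing function of that bid. The law of $W$ and the expected payment are the same under $s$ and $\breve s$. The expected value he receives is
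$$\mathbb E[xW]=\int_0^\infty\!\!\int_0^\infty\Pr[x>a,\,W>b]\,da\,db\le\int_0^\infty\!\!\int_0^\infty\min\{\Pr[x>a],\Pr[W>b]\}\,da\,db.$$
Under $\breve s$ both $x$ and $W$ increase with $q$, so the two events are nested and equality holds. ∎

### 4.2 Smooth

**Proof of Theorem 2.5(1).** By Lemma 4.1,
$$qy-u_B(y)=\int_0^y(q-P(z))\,dz,$$
and the integrand is decreasing. The smallest maximizer is therefore the length of the initial interval on which the integrand is positive:
$$g(q)=\big|\{z\in[0,b_2]:P(z)<q\}\big|.\tag{7}$$
This is increasing and left-continuous in $q$, so $g\in\mathcal G$. By Fubini's theorem,
$$\max_y\,[qy-u_B(y)]=\int_0^{b_2}(q-P(z))^+\,dz=\operatorname{area}(R_q)=\int_0^qg(r)\,dr=G(q).\tag{8}$$
Hence $s^*=s_g$.

Now let the leader play $\breve s$. By (6), type $q$ beats the bid $\beta(z)$ exactly when $P(z)<q$. Since $F_2$ has no atoms, (7) gives
$$\Pr[\,\breve s(q)\text{ wins}\,]=F_2(g(q)).\tag{9}$$
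Take $t=\breve s(q)$ in (4) and maximize over $y$. By (8) we get $c(q,\breve s(q))\ge G(q)$, that is, $\breve s(q)\ge s_g(q)$.

So under $\breve s$ each type has the winning probability that appears in $J(g)$, and pays at least the cost that appears there. Therefore $u_A(s)\le u_A(\breve s)\le J(g)$. ∎

**Example 4.3.** Take a first price auction with both values uniform on $[0,1]$, and let $s(q)=q^2/2$ as in [10, Example 2.1]. The follower bids $y/3$, so $P(y)=\sqrt{2y/3}$ and $g(q)=\min\{3q^2/2,1\}$. Smoothing changes nothing up to $q_1=\sqrt{2/3}$. Above $q_1$ it lowers the bid to $1-2q_1/(3q)$, which still wins with probability one.

## 5 Bijective mapping between $s^*$ and $g$

It remains to show that every $g\in\mathcal G$ is implemented by $s_g$. The argument is an integrated form of the incentive check in the proof of [10, Theorem 5.9].

**Proof of Theorem 2.5(2).** The bid $s_g(q)$ is the solution $t$ of
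$$p^w(t)+p^p(t)/q=G(q)/q.$$
The right side is the running average of $g$, so it increases with $q$. The left side decreases with $q$ and strictly increases with $t$. Hence $s_g$ is increasing. Its one-sided limits at $q$ solve the same equation, so it is continuous. It therefore satisfies (6) and is its own sorted strategy.

Let the leader play $s_g$. By (4) with $t=s_g(r)$, we have $u_B(y)\ge yr-G(r)$ for all $r\in[0,1]$. By (6), a bid that wins with probability $r$ is at least $s_g(r)$, so it costs at least $G(r)$. Thus $u_B(y)\le yP(y)-G(P(y))$. Together these inequalities show that
$$P(y)\quad\text{maximizes}\quad r\mapsto yr-G(r)=\int_0^r(y-g).$$

If $y>g(q)$, the integrand is positive on $(0,q]$, so $P(y)\ge q$. If $y<g(q)$, left-continuity makes it negative on some $(q-\varepsilon,1]$, so $P(y)<q$. By (7), the equal-bid function of $s_g$ is $g$. By (9), type $q$ wins with probability $F_2(g(q))$. ∎

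**Proof of Theorem 2.5(3).** Write $c_t=\partial c/\partial t$, and extend the payments to negative bids by their tangent lines at $0$. The identity in (1) gives $c_t(q,t)\ge q\,c_t(1,t)>0$. By the implicit function theorem, $s_g(q)$ is a continuously differentiable function of $(q,G(q))$. The function $G$ has one-sided derivatives $g(q)$ and $g(q+)$, and $F_1$ is increasing. The chain rule gives both claims. ∎

This completes the proof of the main theorem.

**Remark 1.** Smoothing also preserves the follower's utility. Indeed, (8) gives $u_B(y)\ge qy-G(q)$, and (5) shows that equality holds at $q=P(y)$. So $u_B(y)=\max_q[qy-G(q)]$ depends only on $g$.

**Remark 2.** The version of (3) in [10, Theorem 5.7] carries the constant $p^p(s^*(0+))$, which is later removed by an optimality argument. This constant is always zero, because $(1-q)\,p^p(s_g(q))\le G(q)\to0$ as $q\to0$. The limit $s_g(0+)$ itself can be positive, as for $g\equiv b_2$ in a first price auction. We therefore read the normalization $s_A(a_1)=0$ of [10] as a convention about the null type.

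## 6 Optimize the equal-bid function

### 6.1 General payments

For $\tau\in[0,1]$, let the *threshold function* $g_\tau$ equal $0$ on $(0,\tau]$ and $b_2$ on $(\tau,1]$. Write $s_\tau$ for its strategy. Types up to $\tau$ bid zero and lose. The other types win with probability one, so
$$c(q,s_\tau(q))=b_2(q-\tau)^+,\qquad J(g_\tau)=\int_\tau^1\big[v(q)-c(1,s_\tau(q))\big]\,dq.\tag{10}$$

The next two statements give the general characterization of [10, Theorem 6.2], together with existence of an optimum. They are proved in Appendix A.

**Lemma 6.1.** *The functional $J$ attains its maximum on $\mathcal G$. Every maximizer takes its values in $\{0\}\cup(b_1,b_2]$.*

**Theorem 6.2.** *Let the payments be as in Theorem 2.5(3), and let $F_2$ have a bounded density $f_2$ with one-sided limits. Let $g$ maximize $J$, put $g(0)=0$ and $g(1+)=b_2$, and define*
$$h(q)=\big[v(q)-p^w(s_g(q))\big]f_2(g(q))-\int_q^1\frac{c_t(F_2(g(r)),s_g(r))}{c_t(r,s_g(r))}\,dr.$$
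*If $h>0$ on an interval $(\ell,m)$, then $g=g(m+)$ there. If $h<0$ on $(\ell,m)$, then $g=g(\ell)$ there. Where $f_2$ is discontinuous, the first assertion uses its right limit and the second its left limit.*

The closed forms do not need Theorem 6.2. Instead we keep the leader's total winning probability fixed and give all of it to his highest types. This raises the value of each win and lowers its price.

**Theorem 6.3.** *Suppose that $p^w\ge0$ and that*
$$F_2(y)\le y/b_2\qquad\text{for all }y\in[0,b_2].\tag{11}$$
*Then every maximizer of $J$ is a threshold function.*

Condition (11) holds whenever $F_2$ is convex on $[0,b_2]$. It therefore covers every uniform distribution and every increasing density, which are the cases solved in [10].

**Proof.** Take $g\in\mathcal G$ and put
$$w(q)=F_2(g(q)),\qquad r(q)=1-\int_q^1w,\qquad\tau=r(0).$$
Then $r(q)\ge q$, and $r$ is Lipschitz with $r'=w$ almost everywhere. By (11) we have $g\ge b_2w$, so $G(q)\ge b_2(r(q)-\tau)$. Writing $r$ for $r(q)$, we get
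$$c(r,s_\tau(r))=b_2(r-\tau)\le G(q)=c(q,s_g(q))\le c(r,s_g(q)).$$
Hence $s_\tau(r(q))\le s_g(q)$. Using (1), then this inequality, and then (10),
$$J(g)\le\int_0^1\big[v(q)-c(1,s_g(q))\big]w(q)\,dq\le\int_0^1\big[v(r(q))-c(1,s_\tau(r(q)))\big]r'(q)\,dq=J(g_\tau).$$

Suppose $0<w<1$ at some point. By left-continuity this holds on an open interval. There $r(q)>q$, so $v(r(q))>v(q)$ and the second inequality is strict. A maximizer thus has $w\in\{0,1\}$ everywhere. By Lemma 6.1, it takes only the values $0$ and $b_2$. ∎

### 6.2 First price auction

**Corollary 6.4.** *Under (11), the equation $t_0=-b_2\ln F_1(t_0)$ has a unique solution in $(a_1,a_2)$. It is an optimal commitment for the leader with value $x$ to bid*
$$0\quad\text{if }x\le t_0,\qquad\qquad b_2\Big(1-\frac{F_1(t_0)}{F_1(x)}\Big)\quad\text{if }x>t_0.$$

**Proof.** By (10), $s_\tau(q)=b_2(1-\tau/q)$ for $q>\tau$, and
$$\frac{d}{d\tau}J(g_\tau)=-v(\tau)-b_2\ln\tau.$$
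This derivative decreases strictly from $+\infty$ to $-a_2$. Its unique zero $\tau$ is the optimal threshold. Put $t_0=v(\tau)$. ∎

This contains both parts of [10, Theorem 6.3]. The statement there prints $a_2$ for the factor $b_2$ that its proof derives. When both values are uniform on $[0,1]$, we recover $t_0\approx0.567$ and utility about $0.228$.

**Remark 3.** In Corollary 6.4 the leader never bids above his value, since every bid is at most $b_2(1-\tau)<-b_2\ln\tau=t_0$. The overbidding example of [10, Corollary 6.5] satisfies (11), and its threshold is miscalculated. The equation there should be $t_0=-10\ln((1+t_0)/3)$. It gives $t_0\approx1.565$ rather than $1.339$, and the leader with value $2$ bids about $1.449$. We make no claim about overbidding when (11) fails.

### 6.3 All-pay auction

**Corollary 6.5.** *Assume (11). If $a_1<b_2$, let $t_0$ be the unique solution of $t_0=b_2(1-F_1(t_0))$. Otherwise let $t_0=a_1$. It is an optimal commitment for the leader with value $x$ to bid $b_2\,(F_1(x)-F_1(t_0))^+$.*

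**Proof.** By (10), $s_\tau(q)=b_2(q-\tau)^+$, and
$$\frac{d}{d\tau}J(g_\tau)=b_2(1-\tau)-v(\tau).$$
This derivative decreases strictly from $b_2-a_1$ to $-a_2$. The optimal $\tau$ is its zero if $a_1<b_2$, and is $0$ otherwise. ∎

This contains [10, Theorem 6.6].

## References

[1] E. Amann and W. Leininger. Asymmetric all-pay auctions with incomplete information: the two-player case. *Games and Economic Behavior* 14:1–18, 1996.

[2] J. Bulow and J. Roberts. The simple economics of optimal auctions. *Journal of Political Economy* 97:1060–1090, 1989.

[3] S. Chawla and J. D. Hartline. Auctions with unique equilibria. In *Proceedings of ACM EC*, 181–196, 2013.

[4] Y. Ding. An explicit solution for the two-bidder all-pay auction with arbitrary type distributions. arXiv:2609.14041, 2026.

[5] G. H. Hardy, J. E. Littlewood and G. Pólya. *Inequalities*. Cambridge University Press, 1934.

[6] P. Milgrom and I. Segal. Envelope theorems for arbitrary choice sets. *Econometrica* 70:583–601, 2002.

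[7] R. B. Myerson. Optimal auction design. *Mathematics of Operations Research* 6:58–73, 1981.

[8] A. Rubinstein and J. Zhao. Strategizing against no-regret learners in first-price auctions. arXiv:2402.08637, 2024.

[9] P. Tang, Z. Wang and X. Zhang. Optimal commitments in asymmetric auctions with incomplete information. In *Proceedings of ACM EC*, 197–211, 2016.

[10] Z. Wang and P. Tang. Optimal commitments in auctions with incomplete information. arXiv:1502.07431, 2015.

[11] Y. Xu and K. Ligett. Commitment in first-price auctions. *Economic Theory*, 2018.

[12] W. H. Young. On classes of summable functions and their Fourier series. *Proceedings of the Royal Society A* 87:225–229, 1912.

## Appendix A: Omitted proofs

**Proof of Lemma 6.1.** Helly's selection theorem says that a uniformly bounded sequence of increasing functions has a pointwise convergent subsequence. So some maximizing sequence $g_n$ converges almost everywhere to a function $g\in\mathcal G$. Then $G_n\to G$. Every limit point of $s_{g_n}(q)\in[0,T]$ solves (3), so $s_{g_n}(q)\to s_g(q)$. Bounded convergence gives $J(g_n)\to J(g)$, so the maximum is attained.

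The maximum is positive. Indeed, for $\tau$ near $1$, a winner under $s_\tau$ pays at most $b_2(1-\tau)<v(\tau)$, by (1) and (10). Hence every maximizer $g$ has $F_2(g)>0$ near $q=1$.

If $g$ takes a value in $(0,b_1]$, then by left-continuity it takes such values on an interval. Replace all such values by $0$. The new function lies in $\mathcal G$ and has the same winning probabilities. Its bids are no higher, and they are strictly lower near $q=1$. This raises $J$, a contradiction. ∎

**Proof of Theorem 6.2.** Let $\tilde g\in\mathcal G$ be $g$ with its values on $(\ell,m]$ replaced by the asserted constant, and let $\tilde G(q)=\int_0^q\tilde g$. Then $\tilde g\ge g$ in the first case and $\tilde g\le g$ in the second.

For $\varepsilon\in[0,1]$, the function $g+\varepsilon(\tilde g-g)$ lies in $\mathcal G$. By (3), its bid $t$ at quantile $q$ satisfies
$$\frac{\partial t}{\partial\varepsilon}=\frac{\tilde G(q)-G(q)}{c_t(q,t)}.$$
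This is uniformly bounded, since $|\tilde G(q)-G(q)|\le b_2q$ and $c_t(q,t)\ge q\min_{[0,T]}c_t(1,\cdot)$. As $f_2$ is also bounded, we may differentiate $J$ under the integral sign. Optimality and Fubini's theorem give
$$0\ \ge\ \frac{d}{d\varepsilon}J\big(g+\varepsilon(\tilde g-g)\big)\Big|_{\varepsilon=0+}=\int_\ell^m h\,(\tilde g-g).$$
On $(\ell,m)$ the integrand is nonnegative, and it is positive wherever $\tilde g\ne g$. So $\tilde g=g$ almost everywhere, and hence everywhere by left-continuity. ∎

## Appendix B: The tie-breaking conventions are not needed

### B.1 The choice among best responses

The equal-bid function depends only on $u_B$. So (9) fixes the winning probability of almost every leader bid, whichever selection $\beta$ the follower uses. Hence $u_A(s)$ does not depend on $\beta$.

### B.2 Ties between the bidders

Suppose a tie at $t$ goes to the follower with an arbitrary probability. So that best responses exist, we follow [10, Appendix B] and allow her a bid $t^+$ that is charged like $t$ and wins the tie. We claim that every leader strategy earns the same utility as before.

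The bid $t^+$ wins with probability $H(t)$, and the bid $t$ with probability at most $H(t)$. By (4), $u_B$ is unchanged. Inequality (5) still holds for her winning probabilities, because types can still copy each other. There are two cases.

- Suppose $u_B(y)>0$, and her best response is $t$ or $t^+$. Then $y>p^w(t)$, so her payoff strictly increases with her winning probability. That probability must therefore be $H(t)$. Almost surely the outcome is that of the best response $t$ under the original rule.
- Suppose $u_B(z)=0$ for some $z>y$. By (5), type $y$ wins with probability zero under both rules.

Since $u_B$ is increasing and nonnegative, these cases cover all types but at most one. As $F_2$ has no atoms, the leader's expected utility is unchanged. ∎
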